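\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}

\def\EE{\mathbb E}\def\PP{\mathbb P}\def\RR{\mathbb R}
\def\cL{\mathcal L}\def\1{\mathbf 1}\def\e{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp moment bounds for super-Brownian motions]{Sharp moment bounds for super-Brownian motions with arbitrary initial measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided bounds for all integer moments of the density of one-dimensional super-Brownian motion. They hold for every tempered initial measure, at every time and position, with universal constants. They give the optimal exponential rate in the moment order, and they express the subexponential correction as an explicit functional of the initial measure. The main step is a global estimate of the cumulant kernels with an optimal polynomial factor. As applications, we obtain asymptotic equivalents of the high moments and sharp tail estimates.
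\end{abstract}

\maketitle

\section{Introduction}

In dimension one, a super-Brownian motion (sBm) has a continuous density at positive times. This density is the weak solution to
\begin{equation}\label{sbm}
\frac{\partial}{\partial t}u_t(x)=\frac12\Delta u_t(x)+\sqrt{u_t(x)}\,\dot W(t,x),
\end{equation}
where $\dot W$ is space-time white noise (see \cite{KS,Pe}). This paper is about the size of $\EE(u_t(x)^n)$ as a joint function of $n$, $t$, $x$ and the initial measure $u_0$.

Hu, Wang, Xia and Zheng \cite[Theorem 1.1]{HWXZ} proved that
\begin{equation}\label{old}
K_*^n\big(1+n!\,t^{\frac{n-1}2}\big)\le \EE(u_t(x)^n)\le (K^*)^n\big(1+n!\,t^{\frac{n-1}2}\big)
\end{equation}
when $u_0$ is a function bounded away from $0$ and $\infty$. For finite $u_0$ and large $t$, they obtained the order $n!\,t^{n/2-1}$, again up to exponential factors. (Their parameter $\gamma$ equals $1/2$ for every nonzero finite measure.) In that case their lower bound requires $t\ge nC_x$, which excludes high moments at a fixed time. Chen and Xia \cite{CX} proved upper bounds for more general sublinear coefficients.

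The sharpest results known to us are due to Hong \cite{Ho}. For constant $u_0\equiv q$ and fixed $t$, he found a universal constant $\rho$ such that $(\EE(u_t(x)^n)/n!)^{1/n}\to\rho\sqrt t$, and he proved that
\begin{equation}\label{hong}
\log\PP\big(u_t(x)>\rho\sqrt t\,z\big)=-z+(1+o(1))\big(36\pi^2q^2t^{-1}z\log z\big)^{1/3},\qquad z\to\infty.
\end{equation}
For densities bounded away from $0$ and $\infty$, he obtained the same first-order rate, with comparison bounds at second order.

We allow initial measures that are singular or vanish near $x$, and our main estimates are uniform in all the parameters. We work under the first hypothesis below. The second is used only in special cases.

\begin{hypothesis}\label{h1}
$u_0$ is a nonzero measure on $\RR$, and $\int(1+|z|)^{-p}u_0(dz)<\infty$ for some $p>0$.
\end{hypothesis}

\begin{hypothesis}\label{h2}
$u_0$ has a density with values in $[K_1,K_2]$, where $0<K_1\le K_2<\infty$.
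\end{hypothesis}

Let $p_t$ be the heat kernel. Define $v_1(t,\cdot)=p_t$ and
\begin{equation}\label{vn}
v_n(t,\cdot)=\frac12\sum_{j=1}^{n-1}\int_0^tp_{t-s}*\big(v_j(s,\cdot)v_{n-j}(s,\cdot)\big)\,ds,
\qquad \rho=\lim_{n\to\infty}v_n(1,0)^{1/n}.
\end{equation}
The limit exists by Lemma \ref{cum}, and it coincides with Hong's constant by Theorem \ref{ker}. We need two explicit families of functions. Put $h_1(y)=e^{-y^2/2}$, $\omega(0)=0$ and
\[
h_n(y)=\frac{\int_0^\infty s^{n-2}e^{-(s+|y|)^2/2}\,ds}{\int_0^\infty s^{n-2}e^{-s^2/2}\,ds}\quad(n\ge2),
\qquad
\omega(y)=\frac{y^2}{16\log(1/|y|)}\quad(0<|y|\le\tfrac12).
\]
The data $(u_0,t,x)$ enter through the rescaled measure $\mu$ given by
\[
\int f\,d\mu=\frac1t\int f\Big(\frac{z-x}{\sqrt t}\Big)u_0(dz).
\]
Set
\begin{gather*}
m=\EE\, u_t(x)=p_t*u_0(x),\qquad B_n=n!\,(\rho\sqrt t)^n\int h_n\,d\mu,\qquad A=\int e^{-y^2/4}\mu(dy),\\
I_n=\inf_{\e>0}\Big\{n\e+\int_{|y|\le1/2}\frac{\mu(dy)}{\e+\omega(y)}\Big\}.
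\end{gather*}

\begin{theorem}\label{main}
Let $\delta\in(0,1)$. There are a universal constant $C$ and a constant $C_\delta$, depending only on $\delta$, such that the following holds for every $u_0$ satisfying Hypothesis \ref{h1} and all $t>0$, $x\in\RR$ and $n\ge2$.
\begin{enumerate}[(i)]
\item With $R=(m^n/B_n)^{1/(n-1)}$,
\[
m^n+B_n\le\EE(u_t(x)^n)\le\min\Big\{C_\delta\, n^{2+\delta}e^{2n\sqrt R}B_n,\ \Big(1+\frac CR\Big)^nm^n\Big\}.
\]
In particular, $\EE(u_t(x)^n)\le C^n(m^n+B_n)$.
\item We have
\[
\Big|\log\frac{\EE(u_t(x)^n)}{B_n}-I_n\Big|\le\delta I_n+C_\delta(\log n+A).
\]
\end{enumerate}
\end{theorem}

By (i), $\EE(u_t(x)^n)=e^{o(n)}(m^n+B_n)$ as $n\to\infty$ whenever $R\to0$ or $R\to\infty$. Under Hypothesis \ref{h2}, $B_n$ is of order $n!\,\rho^nn^{-1/2}t^{(n-1)/2}$ and $R$ is of order $1/(n\sqrt t)$. So (i) contains \eqref{old}, and it gives the optimal exponential rate unless $t$ is of order $n^{-2}$. That window is covered by Proposition \ref{equiv}. For a finite measure $u_0$ and fixed $x$, part (ii) gives
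\[
\EE(u_t(x)^n)=n!\,\rho^n\,t^{\frac n2-1}\exp\Big(O\big(\sqrt{n/t}+\log n\big)\Big)\qquad\text{for all }n\ge2,\ t\ge1 .
\]
Thus the restriction $t\ge nC_x$ is removed, and the two exponential constants agree.

The proof rests on pointwise estimates of the kernels $\phi_n(y)=\rho^{-n}v_n(1,y)$.

\begin{theorem}\label{ker}
The ratio $\phi_n(y)/h_n(y)$ is nondecreasing in $|y|$. For every $\delta>0$,
\[
h_n(y)\le\phi_n(y)\le C_\delta\, n^{2+\delta}h_n(y)\qquad\text{for all }n\ge1,\ y\in\RR .
\]
The constant $1$ and the exponent $2$ are optimal: as $n\to\infty$, we have $\phi_n(0)\downarrow1$, and $\phi_n(y)=n^{2+o(1)}h_n(y)$ uniformly for $|y|\ge4n^{-1/2}\log n$.
\end{theorem}

To explain the method, put
\[
M_n=\frac{\EE(u_t(x)^n)}{n!\,(\rho\sqrt t)^n},\qquad a_n=\int\phi_n\,d\mu,\qquad
\Lambda_i(r)=\sum_{k\ge1}k^ia_kr^k,\qquad\Lambda=\Lambda_0 .
\]
The $n$-th cumulant of $u_t(x)$ is $n!(\rho\sqrt t)^na_n$, so $\sum_nM_nr^n=e^{\Lambda(r)}$. Two of our tools were already used for constant $u_0$ in \cite{Ho}. One is the complete Bernstein property of the Laplace exponent, which makes $\phi_n(y)$ and $a_n$ nonincreasing and log-convex in $n$. The other is the blow-up profile of a semilinear heat equation, due to Herrero and Vel\'azquez \cite{HV}.

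The profile describes $\phi_n(y)$ only when $|y|=O(\sqrt{\log n/n})$, where $\phi_n(y)$ is not small. A general initial measure may put no mass in this window. The new step is to carry the profile to all $y$, by applying barriers inductively to the differential equations for the $\phi_n$. To pass from cumulants to moments we use exponential tilting. When $a_n$ is very small, we truncate $\Lambda$ and tilt beyond its radius of convergence, as is done for heavy-tailed sums \cite{Na}.

Throughout, $c$ and $C$ are positive constants that may change from line to line. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $c\le f/g\le C$. The first consequence of Theorem \ref{main} shows how the high moments depend on $u_0$ near $x$.

\begin{proposition}\label{high}
Assume Hypothesis \ref{h1} and fix $t,x$. Then
\begin{equation}\label{sqrt}
\lim_{n\to\infty}\frac{\log M_n}{\sqrt n}=\frac{2\sqrt{u_0(\{x\})}-\dist(x,\supp u_0)}{\sqrt t}.
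\end{equation}
If $u_0([x-r,x+r])\sim Qr^{2\beta}$ as $r\downarrow0$, with $Q>0$ and $0\le\beta<1$, then
\begin{equation}\label{reg}
\log M_n\sim\frac{2-\beta}{1-\beta}\Big[Q\,\Gamma(1+\beta)\Gamma(2-\beta)\Big(\frac nt\Big)^{1-\beta}\Big(\frac{8\log n}{2-\beta}\Big)^\beta\Big]^{\frac1{2-\beta}}.
\end{equation}
\end{proposition}

For $u_0\equiv q$, formula \eqref{reg} is the moment counterpart of Hong's expansion \eqref{hong}. Next we give equivalents for $M_n$ itself. One of them is a saddle point formula of Hayman's type \cite{Ha},
\begin{equation}\label{saddle}
M_n\sim\frac{r_n^{-n}e^{\Lambda(r_n)}}{\sqrt{2\pi\Lambda_2(r_n)}},\qquad\text{where }r_n\in(0,1)\text{ solves }\Lambda_1(r_n)=n .
\end{equation}

\begin{proposition}\label{equiv}
Assume Hypothesis \ref{h1}, and let $n\to\infty$.
\begin{enumerate}[(i)]
\item Fix $t,x$, and suppose that $u_0([x-r,x+r])\asymp r^{2\beta}$ as $r\downarrow0$. If $0\le\beta\le1$, then \eqref{saddle} holds. If $\beta>1$, then $\Lambda(1)<\infty$ and $M_n\sim e^{\Lambda(1)}a_n\asymp(\log n/n)^\beta$.
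\item Fix $t$ and $x\notin\supp u_0$. Then $\Lambda(1)<\infty$, $M_n\sim e^{\Lambda(1)}a_n$ and $\EE(u_t(x)^n)=n^{2+o(1)}B_n$.
\item Assume Hypothesis \ref{h2}, and let $t,x$ depend on $n$. If $t=o(n\log n)$, then \eqref{saddle} holds. If $u_0\equiv q$ and $n\log n=O(t)$, then
\begin{equation}\label{wright}
M_n\sim\frac1n\sum_{k\ge1}\frac{z^k}{k!\,\Gamma(k/2)},\qquad z=\pi q\sqrt{\frac{8n\log n}t}.
\end{equation}
\end{enumerate}
\end{proposition}

For constant initial data, part (iii) covers all scales of $t$. For $u_0=\delta_z$ with $z\ne x$, part (ii) gives
\[
\EE(u_t(x)^n)=n!\,(\rho\sqrt t)^n\,n^{2+o(1)}\,e^{-|x-z|\sqrt{n/t}} .
\]
In this example $I_n$ is bounded, so the term $\log n$ in Theorem \ref{main}(ii) cannot be dropped. We do not obtain an equivalent of $M_n$ for measures that are arbitrarily irregular at $x$, nor a closed form for $\rho$.

Finally, the moments determine the tail up to a constant factor. Hence \eqref{sqrt} and \eqref{reg} are also tail expansions.

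\begin{proposition}\label{tail}
Assume Hypothesis \ref{h1} and fix $x$. For fixed $t$,
\[
\PP\big(u_t(x)>\rho\sqrt t\,z\big)\asymp e^{-z}M_{\lfloor z\rfloor}\qquad\text{as }z\to\infty .
\]
If $u_0$ is finite or has a bounded density, then for every $\sigma>1/2$,
\[
\lim_{t\to\infty}t^{\frac12-\sigma}\log\PP(u_t(x)>t^\sigma)=-1/\rho .
\]
\end{proposition}

In \cite[Proposition 1.5]{HWXZ}, the last quantity is bounded between two negative constants, with the restriction $\sigma<3/2$ for finite measures.

\section{Proof of Theorem \ref{ker}}

Products and convolutions preserve the class of nonnegative even functions that are nonincreasing on $[0,\infty)$. So each $\phi_n$ belongs to this class. It is also positive and smooth. From \eqref{vn} we get $v_n(t,y)=\rho^nt^{n/2-1}\phi_n(y/\sqrt t)$, and therefore
\begin{equation}\label{ode}
\cL_n\phi_n=\sum_{j=1}^{n-1}\phi_j\phi_{n-j},\qquad\text{where }\cL_nf=-f''-yf'+(n-2)f .
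\end{equation}
By Lemma \ref{cum}, $\phi_n(y)$ is nonincreasing and log-convex in $n$.

We shall use the following comparison principle. Let $n\ge2$, and let $f$ be $C^1$ and piecewise $C^2$ on $[a,\infty)$. If $\cL_nf\ge0$, $f(a)\ge0$ and $f(\infty)=0$, then $f\ge0$. Indeed, on a component of $\{f<0\}$ we would have $(e^{y^2/2}f')'\le0$. There $f$ would be a concave function of $\int_0^ye^{-z^2/2}dz$ that vanishes at both ends, which is impossible.

\subsection{The kernels near the origin}
For $\e>0$, put $V(\e,y)=\sum_{k\ge1}\phi_k(y)e^{-k\e}$.

\begin{lemma}\label{local}
As $n\to\infty$, $\sup_{y\in\RR}\big|\phi_n(y)-e^{-ny^2/(8\log n)}\big|\to0$.
\end{lemma}

\begin{proof}
We first show that $S=\sum_n\phi_n(0)$ is infinite. Since $\phi_n''(0)\le0$, \eqref{ode} gives $(n-2)\phi_n(0)\le\sum_j\phi_j(0)\phi_{n-j}(0)$. Suppose that $S<\infty$, and write $F_k=\sum_{n\le k}\phi_n(0)r^n$. Take an integer $N\ge8S+1$, and then $r>1$ with $F_N\le2S$. For $k>N$ we have $F_k\le2S+F_{k-1}^2/(8S)$. By induction $F_k\le4S$ for all $k$, which contradicts $\phi_n(0)^{1/n}\to1$.

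Summing \eqref{vn}, we see that $U(\tau,y)=\sum_n\rho^{-n}v_n(\frac12+2\tau,y)$ solves $U_\tau=U_{yy}+U^2$ for $0\le\tau<T=\frac14$. It is bounded on $[0,T']\times\RR$ for each $T'<T$. It is even and strictly decreasing in $|y|$. Moreover, $V(\e,y)=e^{-2\e}U(\tau,e^{-\e}y)$ with $T-\tau=(1-e^{-2\e})/2\sim\e$. As $S=\infty$, $U$ blows up at $(T,0)$. Theorem \ref{HVthm} now gives
\[
\e\, V\big(\e,\xi\sqrt{\e\log(1/\e)}\big)\to(1+\xi^2/8)^{-1}\qquad(\e\downarrow0),
\]
locally uniformly in $\xi$.

Fix $\xi$, and let $y_n=\xi\sqrt{\log n/n}$. Then $n^{-1}V(\theta/n,y_n)\to(\theta+\xi^2/8)^{-1}$ for each $\theta>0$. So the Laplace transforms of the functions $s\mapsto\phi_{\lceil ns\rceil}(y_n)$ converge to that of $e^{-s\xi^2/8}$. These functions are nonincreasing and uniformly bounded. By Helly's theorem and uniqueness of Laplace transforms, $\phi_n(y_n)\to e^{-\xi^2/8}$. The convergence is uniform in $\xi$, because both sides decrease in $|\xi|$ and the limit is continuous and vanishes at infinity.
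\end{proof}

In particular, $\phi_n(0)\downarrow1$. This gives $v_{n+1}(1,0)/v_n(1,0)\le\rho\le v_n(1,0)^{1/n}$ for every $n$. Since $v_2(1,0)=\frac1{4\pi}\int_0^1(s(2-s))^{-1/2}ds=\frac18$, we obtain $\sqrt{2\pi}/8\le\rho\le1/\sqrt8$. Consequently,
\begin{equation}\label{gauss}
\phi_n(y)\le\phi_1(y)\le2e^{-y^2/2}.
\end{equation}

\subsection{The upper bound}
Fix $\eta\in(0,\frac14]$. Define $G$ on $[0,\infty)$ by $G(0)=0$ and
\[
G'(\zeta)=(1-\eta)\zeta/4\quad(\zeta\le4),\qquad G'(\zeta)=1-16\eta/\zeta^2\quad(\zeta\ge4).
\]
Then $G$ is convex, $G'(\zeta)/\zeta$ is nonincreasing, and
\begin{equation}\label{G}
\zeta-2-6\eta\le G(\zeta)\le(1-\eta)\zeta^2/8,\qquad1-G'(\zeta)^2\ge\eta\min\{1,\zeta^{-2}\}.
\end{equation}

\begin{lemma}\label{barrier}
For all $n\ge n_0(\eta)$ and $y\in\RR$, we have $\phi_n(y)\le2\exp\big(-LG(\sqrt n|y|/L)\big)$, where $L=\log n$.
\end{lemma}

\begin{proof}
For $y\ge0$, put $g_k(y)=LG(\sqrt k\,y/L)$. Let $\alpha=\eta/416$, define $R_1$ by $2e^{-\eta R_1/8}=\alpha$, and let $R_2=8R_1/\eta$. We may assume that $L\ge R_2$; in particular, $L>11$. The bound
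\begin{equation}\label{start}
\phi_k(y)\le2e^{-ky^2/(8L)}\le2e^{-\eta ky^2/(8L)}e^{-g_k(y)}
\end{equation}
holds for all $y\ge0$ if $k\le4L$, by \eqref{gauss}. For large $n$, Lemma \ref{local} shows that it also holds if $4L<k\le n$ and $ky^2\le R_2L$. It is therefore enough to prove, by induction on $k\le n$, that
\begin{equation}\label{ind}
\phi_k(y)\le\alpha e^{-g_k(y)}\qquad\text{whenever }ky^2\ge R_1L .
\end{equation}
By \eqref{start}, only the case $k>4L$ and $y\ge y_k=\sqrt{R_2L/k}$ remains, and \eqref{ind} holds at $y_k$. Let $y\ge y_k$, and write $\zeta=\sqrt k\,y/L$ and $P=\min\{k,L^2/y^2\}$.

Since $g_k''\ge0$,
\begin{equation}\label{super}
e^{g_k}\cL_ke^{-g_k}\ge k\big(1-G'(\zeta)^2\big)+L\zeta G'(\zeta)-2\ge\eta P .
\end{equation}
For $\zeta\le1$, the last inequality follows from $\frac{15}{16}k-2\ge k/4$. For $\zeta\ge1$, it follows from \eqref{G} and $L\zeta G'(\zeta)\ge3L/16\ge2$.

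We now bound the right side of \eqref{ode}. The map $k\mapsto g_k(y)$ is concave and vanishes at $0$, so it is subadditive. For $j\le k/2$, we also have $g_k-g_{k-j}\le(\sqrt k-\sqrt{k-j})y\le\frac12\sqrt j\,y$ and $g_j\ge\sqrt j\,y-4L$. Hence
\[
g_j+g_{k-j}-g_k\ge\max\{0,\tfrac12\sqrt j\,y-4L\}.
\]
Since $\int_0^\infty\min\{1,e^{4L-\sqrt s\,y/2}\}\,ds=(64L^2+32L+8)/y^2$, it follows that
\[
\sum_{j\le k/2}e^{g_k-g_j-g_{k-j}}\le104P .
\]
For $j\le k/2$, the induction hypothesis applies to $\phi_{k-j}(y)$. It applies to $\phi_j(y)$ as well, except for at most $R_1L/y^2\le(R_1/R_2)P$ indices $j$. For these indices, \eqref{start} gives $\phi_j\le2e^{-g_j}$. Therefore
\[
\cL_k\phi_k\le2\sum_{j\le k/2}\phi_j\phi_{k-j}\le\alpha e^{-g_k}P\Big(\frac{4R_1}{R_2}+208\alpha\Big)=\alpha\eta Pe^{-g_k}.
\]
By \eqref{super} and the comparison principle on $[y_k,\infty)$, we obtain \eqref{ind}.
\end{proof}

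We record two consequences. Both hold for all $n\ge1$ and $y\in\RR$, since \eqref{gauss} covers $n<n_0(\eta)$. First, by \eqref{G},
\begin{equation}\label{exp}
\phi_n(y)\le C_\eta\, n^{2+6\eta}e^{-\sqrt n|y|}.
\end{equation}
Second, for $\eta=\frac14$ we have $G(\zeta)\ge c\min\{\zeta^2,\zeta\}$. Taking a weighted geometric mean with \eqref{gauss}, we find a universal $c_0>0$ such that
\begin{equation}\label{gam}
\phi_n(y)\le Ce^{-\frac38y^2-2c_0\gamma_n(y)},\qquad\gamma_n(y)=\min\Big\{\frac{ny^2}{\log(n+1)},\ \sqrt n|y|\Big\}.
\end{equation}

\subsection{Completion of the proof of Theorem \ref{ker}}
Let $y\ge0$. Integration by parts shows that $\cL_kh_k=0$. Put $\psi_k=-h_k'/h_k-y$ and $J_i=\int_0^\infty s^ie^{-s^2/2-sy}ds$. Then $\psi_1=0$, and $\psi_k=J_{k-1}/J_{k-2}$ for $k\ge2$. The Cauchy--Schwarz inequality gives $\psi_k\le\psi_{k+1}$. The identity $iJ_{i-1}=J_{i+1}+yJ_i$, $i\ge1$, gives $\psi_k(\psi_{k+1}+y)=k-1$. Hence
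\begin{equation}\label{psi}
k-2\le\psi_k(\psi_k+y)\le k-1 .
\end{equation}
For $k\ge2$ this yields $\psi_k\le\sqrt{k-1}$ and $\psi_k+y\ge\sqrt{k-2}$, so that
\begin{equation}\label{hb}
e^{-y^2/2-\sqrt k\,y}\le h_k(y)\le\min\big\{e^{-y^2/2},\,e^{-\sqrt{k-2}\,y}\big\}.
\end{equation}
Subtracting \eqref{psi} for $k$ and $k-j$ gives $(\psi_k-\psi_{k-j})\sqrt{k-2}\le j+1$. For $1\le j\le k/2$ we deduce that $\psi_k-\psi_{k-j}\le\frac34\sqrt j+2$, using $\psi_2\le1$ when $k=2$. Thus
\begin{equation}\label{hratio}
h_{k-j}(y)\le e^{(\frac34\sqrt j+2)y}h_k(y),\qquad 1\le j\le k/2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ker}]
The ratio $\phi_1/h_1$ is constant. For $n\ge2$ and $a\ge0$, apply the comparison principle on $[a,\infty)$ to $\phi_n-(\phi_n(a)/h_n(a))h_n$. This shows that $\phi_n/h_n$ is nondecreasing on $[0,\infty)$. As $\phi_n(0)\ge1$, we get $\phi_n\ge h_n$.

For the upper bound, put $W(y)=2\sum_{j\ge1}\phi_j(y)e^{(\frac34\sqrt j+2)y}$. By \eqref{gauss} and \eqref{exp}, $\phi_j(y)\le Cj^4e^{-y^2/16-\frac78\sqrt j\,y}$. So there is $y_0\ge1$ such that $W(y)\le\frac12e^{-y}$ for $y\ge y_0$. Let $p=2+6\eta$. By \eqref{exp} and \eqref{hb}, there is $Q\ge2$ such that $\phi_k\le Qk^ph_k$ on $[0,y_0]$ for all $k$. We claim that
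\[
\phi_k\le Qk^p(2-e^{-y})h_k\qquad\text{on }[y_0,\infty).
\]
This is true for $k=1$. If it is true for all indices less than $k$, then \eqref{ode} and \eqref{hratio} give
\[
\cL_k\phi_k\le2Qk^pWh_k\le Qk^pe^{-y}(1+y+2\psi_k)h_k=\cL_k\big(Qk^p(2-e^{-y})h_k\big).
\]
The comparison principle completes the induction. As $\eta$ can be arbitrarily small, the upper bound follows.

Finally, let $y_n=4n^{-1/2}\log n$ and $k=\lfloor n/\log n\rfloor$. By Lemma \ref{local}, $\phi_k(y_n)\to e^{-2}$ and $\phi_{2k}(y_n)\to e^{-4}$. Log-convexity in the index gives
\[
\phi_n(y_n)\ge\phi_k(y_n)\big(\phi_{2k}(y_n)/\phi_k(y_n)\big)^{(n-k)/k}=n^{-2+o(1)}.
\]
On the other hand, $h_n(y_n)\le n^{-4+o(1)}$ by \eqref{hb}. Since the ratio is monotone, $\phi_n/h_n\ge n^{2-o(1)}$ for $|y|\ge y_n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $n\ge2$, $L=\log n$, and no constant depends on $n,t,x$ or $u_0$. By Lemma \ref{cum}, $a_k=\int_{[0,1]}s^{k-1}\nu(ds)$ is nonincreasing and log-convex, and
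\begin{equation}\label{comp}
M_n=\sum_{k=1}^n\frac1{k!}\sum_{j_1+\dots+j_k=n}a_{j_1}\cdots a_{j_k},\qquad nM_n=\sum_{k=1}^nka_kM_{n-k},
\end{equation}
where all $j_i\ge1$. Summing geometric series under the integral also gives
\begin{equation}\label{Li}
\Lambda_{i+1}(r)\le\frac{i+1}{1-r}\,\Lambda_i(r),\qquad i=1,2,\quad0<r<1 .
\end{equation}

Let $b=(a_1^n/a_n)^{1/(n-1)}$. By log-convexity, $a_j\le a_1^jb^{1-j}$ for $j\le n$. So each product in \eqref{comp} is at most $a_1^nb^{k-n}=a_nb^{k-1}$. There are $\binom{n-1}{k-1}\le n^{k-1}/(k-1)!$ such products, and $1/k!\le n^{n-k}/n!$. It follows that
\begin{equation}\label{crude}
M_n\le a_ne^{2\sqrt{nb}}\qquad\text{and}\qquad M_n\le\frac{a_1^n}{n!}\Big(1+\frac nb\Big)^{n-1}.
\end{equation}

We will compare $\log(M_n/a_n)$ with the Chernoff exponent
\[
I_n^*=\inf_{\e>0}\{n\e+\Lambda(e^{-\e})\}.
\]
The next lemma relates $I_n^*$ to $I_n$. It is a form of the known global blow-up profile (see \cite{CS}), which we derive here from the kernel bounds. Put $\widetilde V(\e,y)=\1_{\{|y|\le1/2\}}/(\e+\omega(y))$.

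\begin{lemma}\label{prof}
For $\delta\in(0,1)$, $\e>0$ and $y\in\RR$, we have $|V(\e,y)-\widetilde V(\e,y)|\le\delta\widetilde V(\e,y)+C_\delta e^{-y^2/4}$. Consequently, $|I_n^*-I_n|\le\delta I_n+C_\delta A$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{gom}
\gamma_k(y)\ge\sqrt{k\omega(y)}-1\qquad\text{for }|y|\le\tfrac12 .
\end{equation}
Indeed, we may suppose that $s=k\omega(y)\ge1$. With $\ell=\log(1/|y|)\ge\log2$, we have $ky^2=16s\ell$ and $\log(k+1)\le\log s+8\ell\le10\ell\sqrt s$. This gives $\gamma_k(y)\ge\sqrt s$.

By \eqref{gam}, both $V$ and $\widetilde V$ are $O(e^{-y^2/4})$ outside any neighborhood of $(\e,y)=(0,0)$. So it suffices to show that $\tau V(\e,y)\to1$ as $\tau=\e+\omega(y)\to0$. Passing to a subsequence, we may assume that $\omega(y)/\tau\to\lambda\in[0,1]$. Write
\[
\tau V(\e,y)=\int_0^\infty\phi_k(y)e^{-k\e}\,ds,\qquad k=\lceil s/\tau\rceil .
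\]
If $\lambda>0$, then $\log k\sim2\log(1/|y|)$, and so $ky^2/(8\log k)\to\lambda s$. By monotonicity in $|y|$, this limit also holds when $\lambda=0$. By Lemma \ref{local}, the integrand therefore tends to $e^{-\lambda s}e^{-(1-\lambda)s}=e^{-s}$. It is at most $Ce^{-c\sqrt s}$ by \eqref{gam} and \eqref{gom}, so the integral tends to $1$. The last assertion follows from $\Lambda(e^{-\e})=\int V(\e,y)\mu(dy)$.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{ub}
For $\delta\in(0,\frac12)$, we have $\log(M_n/a_n)\le(1+2\delta)I_n^*+C_\delta(L+A)$.
\end{lemma}

\begin{proof}
By \eqref{gauss}, \eqref{hb} and H\"older's inequality,
\[
a_1^n\le2^n\int h_n\,d\mu\,\Big(\int e^{-\frac{y^2}2+\frac{\sqrt n}{n-1}|y|}\mu(dy)\Big)^{n-1}\le2^na_n(e^2A)^{n-1}.
\]
So $b\le CA$, and \eqref{crude} gives $\log(M_n/a_n)\le n+CA$. We may therefore assume that $n$ exceeds any given threshold depending on $\delta$.

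Put $D=\log(1/a_n)$, and let $K$ be a large constant depending only on $\delta$. Since $M_n\le e^{I_n^*}$, the lemma holds if $D\le\delta I_n^*+KL$. Assume from now on that $D>\delta I_n^*+KL$. Choose $\e>0$ with $n\e+\Lambda(e^{-\e})\le I_n^*+1$. Then $n\e\le D/\delta$. Put $\theta=(D-L)/n>0$ and $b_k=a_ke^{k\theta}$, so that $b_n=1/n$. Only $a_1,\dots,a_n$ occur in \eqref{comp}, and hence
\begin{equation}\label{trunc}
M_n/a_n=nM_ne^{n\theta}\le n\exp\Big(\sum_{k\le n}b_k\Big).
\end{equation}
Fix $\kappa\in(0,\frac1{16}]$ with $4\sqrt\kappa\le c_0$. Let $l=\lfloor\kappa n\rfloor$ and
\[
O=\{y:\ \sqrt n|y|\ge D/4\ \text{ or }\ y^2\ge D/2\}.
\]

{\bf Step 1.} We estimate the contributions of $O^c$ and $O$ to $b_k$, for $k\le l$. On $O^c$ we have $\phi_n\ge h_n\ge e^{-D/2}$, so $\mu(O^c)\le e^{-D/2}$. Thus $O^c$ contributes at most $2e^{\kappa D-D/2}\le1/n$ to $b_k$.

If $y^2\ge D/2$, then $k\theta\le\kappa D\le y^2/8$. If $\sqrt n|y|\ge D/4$ and $K\ge16/c_0$, then
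\[
k\theta\le\frac{kD}n\le\min\Big\{4\sqrt\kappa\,\sqrt k|y|,\ \frac{16ky^2}{KL}\Big\}\le c_0\gamma_k(y).
\]
In both cases \eqref{gam} gives
\begin{equation}\label{out}
\phi_k(y)e^{k\theta}\le Ce^{-y^2/4-c_0\gamma_k(y)},\qquad y\in O,\ k\le l .
\end{equation}

{\bf Step 2.} We sum over $l<k\le n$. For large $n$, every $y\in O$ satisfies $\sqrt n|y|\ge KL/4$. Hence $c_0\gamma_l(y)\ge L$ on $O$ if $K$ is large. By Step 1, $b_l\le(1+CA)/n$. As $(b_k)$ is log-convex, $b_k\le\max\{b_l,b_n\}$ for $l\le k\le n$. Therefore $\sum_{l<k\le n}b_k\le1+CA$.

{\bf Step 3.} We sum over $k\le l$. Let $y\in O$. If $|y|>\frac12$, then \eqref{out} gives $\sum_{k\le l}\phi_k(y)e^{k\theta}\le Ce^{-y^2/4}$. If $|y|\le\frac12$, then $\sqrt n|y|\ge D/4\ge1$, and so
\[
\omega(y)\ge\frac{y^2}{8L}\ge\frac{KD}{128n}\ge\frac{\delta K}{256}(\theta+\e).
\]
Now use $e^{k\theta}-e^{-k\e}\le k(\theta+\e)e^{k\theta}$, together with \eqref{out} and \eqref{gom}. For large $K$, we obtain
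\[
\sum_{k\le l}\phi_k(y)\big(e^{k\theta}-e^{-k\e}\big)\le C(\theta+\e)\sum_{k\ge1}ke^{-c_0\sqrt{k\omega(y)}}\le\frac{C(\theta+\e)}{\omega(y)^2}\le\delta\widetilde V(\e,y).
\]
By Lemma \ref{prof}, $\widetilde V\le2V+Ce^{-y^2/4}$. Integrating over $O$ and adding the contribution of $O^c$, we get
\[
\sum_{k\le l}b_k\le1+(1+2\delta)\Lambda(e^{-\e})+CA .
\]
The lemma follows from this bound, Step 2 and \eqref{trunc}.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lb}
For $\delta\in(0,\frac12)$, we have $\log(M_n/a_n)\ge(1-2\delta)I_n^*-C_\delta(L+A)$.
\end{lemma}

\begin{proof}
Since $M_n\ge a_n$ and $I_n^*\le n+\Lambda(e^{-1})\le n+2A$, we may assume that $n\ge8/\delta^2$. By \eqref{comp} and the monotonicity of $(a_k)$,
\[
nM_n\ge a_n\sum_{0\le j<n}M_j .
\]
Let $S_\e$ be a random variable with $\PP(S_\e=j)=M_j\exp(-j\e-\Lambda(e^{-\e}))$ for $j\ge0$. Its mean is $\Lambda_1(e^{-\e})$. By \eqref{Li}, its variance is at most $(2+2/\e)\EE S_\e$. Let $\e_0=8/(\delta^2n)$.

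If $\EE S_{\e_0}\le(1-\delta)n$, then $\PP(S_{\e_0}<n)\ge\delta$ by Markov's inequality. Hence
\[
\sum_{j<n}M_j\ge\delta\exp\big(\Lambda(e^{-\e_0})\big)\ge\delta\exp(I_n^*-8/\delta^2).
\]
Otherwise, there is $\e>\e_0$ with $\EE S_\e=(1-\delta)n$. Chebyshev's inequality then gives $\PP((1-2\delta)n<S_\e<n)\ge\frac12$. Hence
\[
\sum_{j<n}M_j\ge\tfrac12\exp\big(\Lambda(e^{-\e})+(1-2\delta)n\e\big)\ge\tfrac12e^{(1-2\delta)I_n^*}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}
By Theorem \ref{ker}, the number $\vartheta=a_n/\int h_n\,d\mu$ lies in $[1,C_\delta n^{2+\delta}]$ for every $\delta>0$. Moreover,
\[
\EE(u_t(x)^n)/B_n=\vartheta M_n/a_n,\qquad a_1=m/(\rho\sqrt t),\qquad b^{n-1}=n!\,R^{n-1}/\vartheta .
\]
The terms $k=1$ and $k=n$ in \eqref{comp} give the lower bound in (i). Since $(n/e)^{n-1}\le n!\le n^{n-1}$, we have $cnR\le b\le nR$. So \eqref{crude} gives both upper bounds in (i). Using the first when $R\le1$ and the second when $R>1$, we get the bound $C^n(m^n+B_n)$. Part (ii) follows from Lemmas \ref{prof}, \ref{ub} and \ref{lb}, applied with $\delta/5$ in place of $\delta$. \qed

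\section{Proofs of Propositions \ref{high}, \ref{equiv} and \ref{tail}}

\begin{proof}[Proof of Proposition \ref{high}]
By Theorem \ref{main}(ii), for every $\delta\in(0,1)$,
\[
\Big|\log M_n-\log\int h_n\,d\mu-I_n\Big|\le\delta I_n+O(\log n).
\]
By \eqref{hb}, $n^{-1/2}\log\int h_n\,d\mu\to-\dist(x,\supp u_0)/\sqrt t$. Put $\Psi(\e)=\int\widetilde V(\e,y)\mu(dy)$. As $\e\downarrow0$, $\e\Psi(\e)$ decreases to $\mu(\{0\})=u_0(\{x\})/t$. Hence $I_n/\sqrt n\to2\sqrt{u_0(\{x\})/t}$, which proves \eqref{sqrt}.

Under the assumption of \eqref{reg}, we have $\log\int h_n\,d\mu=O(\log n)$ by \eqref{hb}. The bounded function $F(s)=\mu\{|y|\le\frac12:\omega(y)\le s\}$ satisfies $F(s)\sim Qt^{\beta-1}(8s\log(1/s))^\beta$ as $s\downarrow0$. Thus
\[
\Psi(\e)=\int_0^\infty\frac{F(s)\,ds}{(\e+s)^2}\sim Q\,\Gamma(1+\beta)\Gamma(1-\beta)\,(t\e)^{\beta-1}\big(8\log(1/\e)\big)^\beta .
\]
It follows that the minimizer of $n\e+\Psi(\e)$ satisfies $\log(1/\e)\sim(\log n)/(2-\beta)$. For $P>0$ we have
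\[
\inf_{\e>0}\{n\e+P\e^{\beta-1}\}=\frac{2-\beta}{1-\beta}\big[(1-\beta)Pn^{1-\beta}\big]^{1/(2-\beta)}.
\]
So $I_n$ is equivalent to the right side of \eqref{reg}. Since $I_n/\log n\to\infty$, we conclude that $\log M_n\sim I_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equiv}]
Let $\ell_j=\sqrt{\log(j+1)/j}$. By Lemma \ref{local} and \eqref{gam},
\begin{equation}\label{window}
c\,\1_{\{|y|\le\ell_j\}}\le\phi_j(y)\le Ce^{-y^2/4-c|y|/\ell_j}.
\end{equation}
In part (i), this gives $a_j\asymp w\ell_j^{2\beta}$ with $w=1$. Under Hypothesis \ref{h2}, the same estimate holds uniformly in $t$ and $x$, with $\beta=\frac12$ and $w=t^{-1/2}$.

{\bf Case 1: formula \eqref{saddle}.} Here $\beta\le1$. For $r=1-\e\in(0,1)$ and $i=1,2$, we have
\[
\Lambda_i(r)\asymp wr\e^{\beta-i-1}\log^\beta(2/\e).
\]
The same holds for $i=0$ if $\beta<1$, while $\Lambda(r)\asymp r\log^2(2/\e)$ if $\beta=1$. In particular, $r_n$ exists. Take $r=r_n$, and put $N=n\e\asymp wr\e^{\beta-1}\log^\beta(2/\e)$.

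We claim that $N\to\infty$. In (i) this holds because $\e\to0$. In (iii), if $N$ were bounded along a subsequence, then $\e=O(1/n)$ there. This would give $N\ge c\sqrt{n\log n/t}\to\infty$, a contradiction. With $\tau^2=\Lambda_2(r)$, we now have $\tau\e\asymp n/\tau\asymp\sqrt N$ and $\Lambda(r)\le CN^2$.

Cauchy's formula, applied to the derivative of $e^\Lambda$, gives
\begin{equation}\label{cauchy}
nM_nr^ne^{-\Lambda(r)}=\frac1{2\pi}\int_{-\pi}^\pi\Lambda_1(re^{i\theta})\,e^{\Lambda(re^{i\theta})-\Lambda(r)-in\theta}\,d\theta .
\end{equation}
For $0\le z\le r$, we have the identity
\[
\sum_{k\ge1}z^{k-1}(1-\cos k\theta)=\frac{(1-z)^2(1-\cos\theta)}{(1-z)^2+2z(1-\cos\theta)}\sum_{k\ge1}k^2z^{k-1}.
\]
Taking $z=sr$ and integrating against $r\,\nu(ds)$, we obtain
\[
\operatorname{Re}\big(\Lambda(r)-\Lambda(re^{i\theta})\big)\ge c\,\tau^2\min\{\theta^2,\e^2\}.
\]
Also, $|\Lambda_1(re^{i\theta})|\le\int r|1-sre^{i\theta}|^{-2}\nu(ds)$. The average of this bound over $\theta$ is $\int r(1-s^2r^2)^{-1}\nu(ds)\le\Lambda(r)$. So the range $|\theta|>\e$ contributes $O(N^2e^{-cN})=o(n/\tau)$ to \eqref{cauchy}.

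In the range $|\theta|\le\e$, substitute $\theta=\xi/\tau$. For fixed $\xi$, we have $\Lambda_1(re^{i\theta})=n+O(\tau)\sim n$. By \eqref{Li}, the exponent is $-\xi^2/2+O(1/(\tau\e))$. The integrand is bounded by $ne^{-c\xi^2}$. By dominated convergence, \eqref{cauchy} is equivalent to $n/(\tau\sqrt{2\pi})$. This is \eqref{saddle}.

{\bf Case 2: $\beta>1$ or $x\notin\supp u_0$.} This is the usual argument for subexponential sequences (cf.\ \cite{CNW}). If $x\notin\supp u_0$, then $\log a_j\sim-\dist(x,\supp u_0)\sqrt{j/t}$ by Theorem \ref{ker} and \eqref{hb}. So in both situations $d_j=a_j^2/a_{2j}\ge a_j$ is summable, and $a_j^{1/j}\to1$. By log-convexity, $a_{j+1}/a_j\to1$ and $a_ja_l\le d_ja_{j+l}$ for $l\ge j$.

In \eqref{comp}, use symmetry to place a largest part last. This gives
\[
\frac{M_n}{a_n}=\sum_{k\ge0}\frac1{k!}\sum_{j_1,\dots,j_k\ge1}\chi\,a_{j_1}\cdots a_{j_k}\frac{a_l}{a_n},\qquad l=n-j_1-\dots-j_k .
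\]
Here the term is omitted unless $l\ge j_i$ for all $i$, and $1/\chi$ is the number of parts equal to $l$. Merging the parts into $l$ one at a time, we see that each inner term is at most $d_{j_1}\cdots d_{j_k}$. It tends to $a_{j_1}\cdots a_{j_k}$ as $n\to\infty$. Hence $M_n/a_n\to e^{\Lambda(1)}$. If $x\notin\supp u_0$, Theorem \ref{ker} also gives $a_n=n^{2+o(1)}\int h_n\,d\mu$, which completes (ii).

{\bf Case 3: formula \eqref{wright}.} By Lemma \ref{local} and \eqref{window}, $\int\phi_j(y)\,dy\sim\sqrt{8\pi}\,\ell_j$. Hence $na_{\lceil ns\rceil}/z\to(\pi s)^{-1/2}$ locally uniformly in $s>0$, and $a_j\le Cz/\sqrt{nj}$ for $j\le n$. Riemann sums and Dirichlet's integral give, for each $k$,
\[
\frac n{z^k}\sum_{j_1+\dots+j_k=n}a_{j_1}\cdots a_{j_k}\to\frac1{\Gamma(k/2)}.
\]
The left side is at most $C^k$, because one part is at least $n/k$ and $\sum_{j\le n}j^{-1/2}\le2\sqrt n$. As $z$ is bounded, \eqref{wright} follows by dominated convergence in \eqref{comp}, after division by $z/n$.
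\end{proof}

\begin{proof}[Proof of Proposition \ref{tail}]
Let $Y=u_t(x)/(\rho\sqrt t)$ and $n=\lfloor z\rfloor$. Suppose that, for some $H\ge1$,
\begin{equation}\label{H}
\int e^{-|y|}\mu(dy)\le H\qquad\text{and}\qquad M_n\ge e^{-H\sqrt n}.
\end{equation}
We show that, for $n\ge n_0(H)$ and with constants depending only on $H$,
\begin{equation}\label{transfer}
M_n\le e^{C\sqrt n}\qquad\text{and}\qquad\PP(Y>z)\asymp e^{-n}M_n .
\end{equation}
This implies both assertions. Indeed, $M_n\ge\int h_n\,d\mu$, so \eqref{H} holds for fixed $t$ by \eqref{hb}. If $u_0$ is finite or has a bounded density, the integral in \eqref{H} is bounded for $t\ge1$, and $M_n\ge ct^{-1}e^{-C\sqrt{n/t}}$. So \eqref{H} also holds for $z=t^{\sigma-1/2}/\rho$ as $t\to\infty$.

Let $f(t,y)=C_1/(t\cosh(y/\sqrt t))$, where $C_1$ is so large that $\xi\tanh\xi+C_1/\cosh\xi\ge3$ for all $\xi$. Then $\partial_tf\ge\frac12\Delta f-\frac12f^2$. For each $\lambda>0$, we have $\lambda p_\e\le f(\e,\cdot)$ when $\e$ is small. Apply Theorem \ref{LL} and parabolic comparison, and let $\e\downarrow0$. This gives
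\[
-\log\EE e^{-\lambda u_t(x)}\le\int f(t,y-x)\,u_0(dy)\le2C_1H .
\]
Letting $\lambda\to\infty$ and using \eqref{mgf}, we get $\nu(\{0\})=0$ and $\int s^{-1}\nu(ds)\le2C_1H$.

By \eqref{mgf}, $Y$ therefore has the law of a compound Poisson sum $\sum_{i\le N}s_iE_i$. Here $\EE N\le2C_1H$, the $s_i$ lie in $(0,1]$, the $E_i$ are standard exponential, and all these variables are independent. Write $Y=\Sigma\sum_{i\le N}E_i$ with $\Sigma\in(0,1]$, setting $\Sigma=1$ if $N=0$. Given $N=k\ge1$, the sum $\sum_{i\le k} E_i$ has the Gamma law of shape $k$ and is independent of $\Sigma$. Thus
\[
M_n=\EE(\Sigma^nW_N),\qquad W_k=\binom{n+k-1}n .
\]
As $W_k$ is the coefficient of $r^n$ in $(1-r)^{-k}$, the choice $r=1-n^{-1/2}$ gives $W_k\le e^{2\sqrt n}n^{k/2}$. So $M_n\le\EE(2^NW_N)\le e^{C\sqrt n}$.

Let $\Omega=\{N\le H'\sqrt n,\ \Sigma\ge1-H'/\sqrt n\}$. On $\Omega^c$ we have $\Sigma^n\le2^{N-H'\sqrt n}$. By \eqref{H}, we can thus choose $H'=H'(H)$ so that $\EE(\Sigma^nW_N;\Omega^c)\le M_n/n$. Markov's inequality then gives
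\[
\PP(Y>z;\,\Omega^c)\le n!\,n^{-n}M_n/n\le Ce^{-n}M_n .
\]
On $\Omega\cap\{N\ge1\}$, we have $z/\Sigma=n+O(\sqrt n)$, $N=O(\sqrt n)$ and $z/\Sigma=n-n\log\Sigma+O(1)$. Hence
\[
\PP(Y>z\mid N,\Sigma)=e^{-z/\Sigma}\sum_{j<N}\frac{(z/\Sigma)^j}{j!}\asymp e^{-n}\Sigma^n\frac{n^{N-1}}{(N-1)!}\asymp e^{-n}\Sigma^nW_N .
\]
Taking expectations proves \eqref{transfer}.
\end{proof}

\appendix

\section{The cumulant formula and the blow-up profile}

We use two known results. The first is the standard description of sBm.

\begin{theorem}[see \cite{KS,Pe}]\label{LL}
Assume Hypothesis \ref{h1}. For $t>0$, almost surely, $u_t$ is continuous and $u_t(y)dy$ is a tempered measure. For every nonnegative Schwartz function $f$,
\[
\EE\exp\Big(-\int u_t(y)f(y)\,dy\Big)=\exp\Big(\int w(t,y)\,u_0(dy)\Big),
\]
where $w$ is the bounded solution to
\begin{equation}\label{pde}
\partial_tw=\tfrac12\Delta w+\tfrac12w^2
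\end{equation}
with $w(0,\cdot)=-f$.
\end{theorem}

\begin{theorem}[Herrero and Vel\'azquez \cite{HV}, case $p=2$]\label{HVthm}
Let $U$ be the solution to the Cauchy problem for $U_\tau=U_{yy}+U^2$ on $\RR$. Suppose that $U(0,\cdot)$ is continuous, nonnegative, bounded and even, and has a single maximum, at $0$. If $U$ blows up at $y=0$ at time $T$, then
\[
\lim_{\tau\uparrow T}(T-\tau)\,U\big(\tau,\xi\sqrt{(T-\tau)|\log(T-\tau)|}\big)=(1+\xi^2/8)^{-1},
\]
uniformly for $\xi$ in compact sets.
\end{theorem}

The cumulant recursion in the next lemma goes back to \cite{KS}. For constant $u_0$, the complete Bernstein property expressed by \eqref{mgf} is in \cite{Ho}. Global existence for \eqref{pde} with nonreal data is studied in \cite{GNSY}. We include a proof of the pointwise version that we need.

\begin{lemma}\label{cum}
The limit $\rho$ in \eqref{vn} exists and lies in $(0,\infty)$. For each $y$, there is a finite measure $\nu_y$ on $[0,1]$ with $\phi_n(y)=\int s^{n-1}\nu_y(ds)$ for all $n\ge1$. Under Hypothesis \ref{h1}, there is a finite measure $\nu$ on $[0,1]$ with $a_n=\int s^{n-1}\nu(ds)$, and
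\begin{equation}\label{mgf}
\log\EE\exp\Big(\frac{r\,u_t(x)}{\rho\sqrt t}\Big)=\int\frac r{1-sr}\,\nu(ds),\qquad r<1 .
\end{equation}
For $|r|<1$, the right side equals $\Lambda(r)$.
\end{lemma}

\begin{proof}
For $\e\ge0$, define $v_n^\e$ by the recursion \eqref{vn}, starting from $v_1^\e(t,\cdot)=p_{t+\e}$. Since $p_{s+\e}^2\le(2\pi s)^{-1/2}p_{s+\e}$, induction gives
\begin{equation}\label{apriori}
0<v_n^\e(t,y)\le(t/2\pi)^{(n-1)/2}p_{t+\e}(y).
\end{equation}
The majorants used in this induction converge as $\e\downarrow0$, together with their integrals. So $v_n^\e\to v_n$ pointwise, by induction and generalized dominated convergence.

Fix $\e>0$. For $\lambda\in\mathbb C$, let $w_\lambda$ be the solution to \eqref{pde} with initial value $\lambda p_\e$. The set of $\lambda$ for which $w_\lambda$ exists and is bounded on $[0,1]\times\RR$ is open, and $w_\lambda(1,y)$ is holomorphic on it. This set contains $(-\infty,0]$. It also contains the disc $|\lambda|<\sqrt{2\pi}$, where $w_\lambda=\sum_n\lambda^nv_n^\e$.

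Suppose that $\operatorname{Im}\lambda>0$. For large $K$, the function $Z=|w_\lambda|^2-2K\operatorname{Im}w_\lambda$ is nonpositive at time $0$. It satisfies
\[
\partial_tZ-\tfrac12\Delta Z=(\operatorname{Re}w_\lambda)Z-|\partial_yw_\lambda|^2 .
\]
By the maximum principle, $Z\le0$, that is, $|w_\lambda-iK|\le K$. Hence $w_\lambda$ is global and $\operatorname{Im}w_\lambda\ge0$. The lower half-plane is handled by conjugation.

Thus $\lambda\mapsto w_\lambda(1,y)$ is a Pick function that is holomorphic off $[\sqrt{2\pi},\infty)$, real on $(-\infty,\sqrt{2\pi})$ and zero at $0$. By the Nevanlinna representation \cite[Chapter 6]{SSV}, it is the integral of $\lambda/(1-s\lambda)$ against a finite measure on $[0,(2\pi)^{-1/2}]$. So $(v_n^\e(1,y))_{n\ge1}$ is a moment sequence on this interval. By weak compactness, so is $(v_n(1,y))_{n\ge1}$.

For $y=0$, the right end of the support of the representing measure is $\lim_nv_n(1,0)^{1/n}=\rho$. It is positive because $v_2(1,0)>0$. As $v_n(1,y)\le v_n(1,0)$, all the representing measures are supported in $[0,\rho]$. Rescaling them gives $\nu_y$. The sequence $(a_n)$ is then completely monotone, and Hausdorff's theorem gives $\nu$.

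Finally, apply Theorem \ref{LL} with $f=\lambda p_\e(\cdot-x)$ and small $\lambda>0$. Letting $\e\downarrow0$ and using \eqref{apriori}, we obtain
\[
\log\EE e^{-\lambda u_t(x)}=\sum_{n\ge1}(-\lambda)^n\int v_n(t,y-x)\,u_0(dy)=\Lambda(-\lambda\rho\sqrt t).
\]
Differentiation at $\lambda=0+$ identifies the $M_n$ with the Taylor coefficients of $e^\Lambda$. This proves \eqref{mgf} for $|r|<1$, and analytic continuation extends it to all $r<1$.
\end{proof}

\end{document}
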